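\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{The order of a largest full subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $m$-vertex subgraph of a graph of density $p$ is \emph{full} if all its degrees are at least $p(m-1)$. Let $f(n,p)$ be the largest $m$ such that every $n$-vertex graph of density $p$ has a full subgraph on at least $m$ vertices. We prove that
\[ f(n,\tfrac12)=\Theta\bigl(n^{2/3}(\log n)^{1/3}\bigr), \]
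which determines the order of magnitude in a problem of Erd\H{o}s, \L uczak and Spencer. The same holds for $p=\frac23,\frac34,\dots$. At every other fixed density the function is polynomially larger: it lies between $n^{3/4-o(1)}$ and $n^{4/5+o(1)}$. We also find the order of $f(n,p)$ for $p\le n^{-1/4-\eps}$ and for $p\ge1-n^{-2/5}$.
\end{abstract}

\section{Introduction}
\subsection{Full subgraphs}
Let $G$ be a graph with $n$ vertices and $p\binom n2$ edges. A subgraph on $m$ vertices is \emph{full} if its minimum degree is at least $p(m-1)$. Write $f(G)$ for the largest order of a full subgraph, and $f(n,p)$ for the minimum of $f(G)$ over all such graphs $G$. Erd\H{o}s, \L uczak and Spencer~\cite{ELS} asked for $f(n,\frac12)$, and showed that it is $\Omega(n^{1/2})$ and $O(n^{2/3}(\log n)^{1/3})$. Falgas-Ravry, Markstr\"om and Verstra\"ete~\cite{FMV} proved
\begin{equation}\label{old}
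f(n,p)\ge\tfrac14(1-p)^{2/3}n^{2/3}-1\qquad\text{for } n^{-2/3}<p<1-n^{-1/7}.
\end{equation}
They showed that $n^{2/3}$ is the right order when $p=1-\frac1r+cn^{-2/3}$ with $c\ge1$, and asked for the order of $f(n,p)$ at each fixed $p$. We know of no later improvement for fixed $p$. Our main theorem answers the question at the densities of the Tur\'an graphs, including the original case $p=\frac12$.

\begin{theorem}\label{main}
For every fixed integer $r\ge2$,
\[ f\bigl(n,1-\tfrac1r\bigr)=\Theta\bigl(n^{2/3}(\log n)^{1/3}\bigr). \]
\end{theorem}

These are the only fixed densities at which the exponent $\frac23$ in \eqref{old} is correct.

\begin{theorem}\label{other}
Fix $p\in(0,1)\setminus\{\frac12,\frac23,\frac34,\dots\}$. Then
\[ n^{3/4-o(1)}\le f(n,p)=O\bigl(n^{4/5}(\log n)^{1/5}\bigr). \]
If $p<\frac12$, then $f(n,p)\ge n^{10/13}(\log n)^{-2}$ for large $n$. If $p$ is a rational whose denominator is a power of $3$, then $f(n,p)=O(n^{7/9})$.
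\end{theorem}

For a dense set of $p<\frac12$, the exponent thus lies between $\frac{10}{13}=0.769\ldots$ and $\frac79=0.777\ldots$. We have not determined it for any $p$ covered by Theorem~\ref{other}.

\begin{problem}\label{prob}
Is $f(n,p)=\Omega(n^{7/9})$ for every fixed $p\in(0,\frac12)$?
\end{problem}

\subsection{Discrepancy and stability}
For $X\subseteq V(G)$ put $\delta(X)=e(X)-p\binom{|X|}2$. The maximum of $\delta$ is the \emph{positive discrepancy} $\mathrm{disc}^+(G)$. As observed in~\cite{FMV}, a set attaining it is full, so $f(G)\ge\mathrm{disc}^+(G)^{1/2}$.

Following R\"aty, Sudakov and Tomon~\cite{RST}, sharp bounds on positive discrepancy have recently been found. Janzer, Tomon and Yip~\cite{JTY} proved $\mathrm{disc}^+(G)=\Omega(n^{4/3})$ for fixed $p<\frac12$. For graphs far from all Tur\'an graphs, Yip~\cite{Yip} and Xu and Zhou~\cite{XZ} proved $\mathrm{disc}^+(G)=\Omega(n^{5/4})$; see also Jin, Milojevi\'c, Tomon and Zhang~\cite{JMTZ} and~\cite{JTY}. These results give full subgraphs of order only $n^{2/3}$ and $n^{5/8}$, respectively. We prove the following, in which empty and complete graphs count as Tur\'an graphs.

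\begin{theorem}\label{stab}
Let $\eps,\eta>0$ and let $n$ be large. Every $n$-vertex graph with $f(G)\le n^{3/4-\eps}$ can be made into a Tur\'an graph by changing at most $\eta n^2$ pairs.
\end{theorem}

The exponent $\frac34$ is best possible, as we show at the end of Section~\ref{sec:upper}.

\subsection{Sparse and very dense graphs}
We also determine the order of $f(n,p)$ at both ends of the range of densities. For $p\le n^{-2/3}$ it is known to be $p^{1/2}n$, see~\cite{FMV}.

\begin{theorem}\label{sparse}
Fix $\eps>0$. For $n^{-2/3}\le p\le n^{-1/4-\eps}$,
\[ f(n,p)=\Theta\Bigl(\min\bigl\{p^{1/2}n,\ (pn^4\log n)^{1/5}\bigr\}\Bigr). \]
\end{theorem}

\begin{theorem}\label{dense}
Uniformly for $\frac12\le p\le1-\frac1n$, we have $f(n,p)=\Omega\bigl((1-p)^{-1/3}n^{2/3}\bigr)$. This is tight up to a constant factor whenever $p\ge1-n^{-2/5}$.
\end{theorem}

All our lower bounds start from one lemma. If $f(G)\le m$, then every set has $\delta(X)\le m^2$. We show that after deleting a small proportion of the vertices this improves to $\delta(X)=O(m^4/n^2)$.

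\subsection{Notation}
We assume that $n$ is large and that $p\binom n2$ is an integer. Theorem~\ref{other} and its proof are unaffected by rounding $p\binom n2$, so it also applies to irrational $p$. Logarithms are natural. The Tur\'an graph $T_r(n)$ is the balanced complete $r$-partite graph.

Let $V=V(G)$, let $A$ be the adjacency matrix, let $J$ be the all-ones matrix, and put
\[ W=A-p(J-I),\qquad \delta(x)=\tfrac12x^TWx\quad(x\in\mathbb R^V). \]
Thus $\delta(\one_X)=\delta(X)$ and $\delta(V)=0$. For a vector $x$, we write $|x|_j$ for its $\ell_j$-norm and $x(S)=\sum_{v\in S}x_v$. For a $k\times k$ matrix we use the normalised entrywise norms $\|M\|_j=(k^{-2}\sum_{u,v}|M_{uv}|^j)^{1/j}$.

We write $M\succeq M'$ if $M-M'$ is positive semidefinite, and $\circ$ for the entrywise product. By Schur's theorem, $M,M'\succeq0$ implies $M\circ M'\succeq0$. In particular,
\begin{equation}\label{cubes}
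\textstyle\sum_{u,v}M_{uv}^3\ge0\qquad\text{whenever }M\succeq0.
\end{equation}
We also use Bernstein's inequality: a sum of independent centred variables, each at most $b$ in absolute value and with total variance $\sigma^2$, exceeds $t$ in absolute value with probability at most $2\exp(-t^2/(2\sigma^2+2bt/3))$.

\section{A packing lemma}

\begin{lemma}\label{pack}
Let $0<\alpha<1$ and $f(G)\le m\le\alpha n$. Put $q=m/n$ and $D=(1-p)m^4/n^2$. There is a set $U$ of at least $(1-\alpha)n$ vertices such that
\begin{itemize}
\item[\rm(a)] $\delta(U)\ge-(1-p)m^2/2$, that is, $q^2\delta(U)\ge-D/2$;
\item[\rm(b)] $\delta(x)\le8\alpha^{-2}D|x|_\infty^2$ for every non-negative vector $x$ supported on $U$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $f(G)<n$, we have $p<1$. Deleting $v$ from $X$ lowers $\delta$ by $d_X(v)-p(|X|-1)$, where $d_X(v)$ counts the neighbours of $v$ in $X$. So a set maximising $\delta$ is full, and every set has $\delta(X)\le\Lambda:=(1-p)m^2/2$.

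Let $D'=8\alpha^{-2}D=16\Lambda(q/\alpha)^2$. Among all families of disjoint vertex sets, choose $X_1,\dots,X_k$ to maximise
\[ \sum_{i=1}^k\bigl(\delta(X_i)-D'\bigr), \]
and let $U$ be the set of uncovered vertices. Deleting a vertex from $X_i$ cannot increase $\delta(X_i)$, so $X_i$ is full and $|X_i|\le m$.

Every $X\subseteq U$ has $\delta(X)\le D'$, as otherwise we could add it to the family. Since $W$ has zero diagonal, $\delta$ is affine in each coordinate. Hence $\delta\le D'$ on $[0,1]^U$, which gives (b).

Adding $u\in U$ to $X_i$ cannot increase $\delta(X_i)$, so $(W\one_{X_i})_u\le0$. Summing over $u$ and $i$ gives $0=\delta(V)\le\delta(U)+\delta(V\setminus U)\le\delta(U)+\Lambda$, which is (a).

It remains to bound $k$. Let $\Sigma=\sum_i\delta(X_i)$. Select each set $X_i$ and each vertex of $U$ independently with probability $\theta$, and let $Y$ be the union of everything selected. Then
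\[ \E\delta(Y)=\theta^2\delta(V)+(\theta-\theta^2)\Sigma=(\theta-\theta^2)\Sigma. \]
Taking $\theta=\frac12$ shows that $\Sigma\le4\Lambda$. Replacing the selected sets $X_i$ by the single set $Y$ cannot improve the family. In expectation, this says
\[ (\theta-\theta^2)\Sigma-D'\le\theta\Sigma-\theta kD'. \]
If $k\ge2$, then $\theta=2/k$ gives $D'\le16\Lambda/k^2$, so $k\le\alpha/q$. This also holds if $k\le1$. Hence $|V\setminus U|\le km\le\alpha n$.
\end{proof}

\begin{corollary}\label{cov}
In the setting of Lemma~\ref{pack}, let $z$ be a non-negative random vector supported on $U$, with $\E z_v\le q$ for all $v$ and $\E|z|_\infty^2\le2$. Then $\E\delta(z-\E z)\le50\alpha^{-2}D$.
\end{corollary}

\begin{proof}
The vector $x=z-\E z+q\one_U$ is non-negative and $\E|x|_\infty^2\le6$. So
\[ \E\delta(z-\E z)=\E\delta(x)-q^2\delta(U)\le48\alpha^{-2}D+D/2.\qedhere \]
\end{proof}

The logarithms in Theorems~\ref{main} and~\ref{sparse} come from the following random vector. It is a weighted form of a device going back to Erd\H{o}s and Spencer~\cite{ES}: choose one set at random, and choose a second according to the degrees into the first.

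\begin{lemma}\label{tilt}
Let $F$ be a bipartite graph with parts $P,Q\subseteq V$ and maximum degree at most $d$. Suppose $0<q\le n^{-1/4}$, $|\theta|\le1$ and $\theta^2qd\le\beta\log n$, where $\beta\le\frac1{500}$. There is a non-negative random vector $z$ supported on $P\cup Q$ such that
\begin{itemize}
\item[\rm(a)] $\E z_v=q$ and $\Var z_v\le q$ for $v\in P\cup Q$, and $\E|z|_\infty^2\le2$;
\item[\rm(b)] for $u\ne v$, $\Cov(z_u,z_v)$ equals $\theta q^2(1-q)$ if $uv\in E(F)$, is non-negative if $u,v\in Q$, and is zero otherwise;
\item[\rm(c)] $\Var z(P)\le qn$ and $\Var z(Q)\le q^2dn^{1+\beta}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let the $z_u$, $u\in P$, be independent Bernoulli variables of mean $q$, and put
\[ z_v=q\prod_{u:\,uv\in E(F)}\bigl(1+\theta(z_u-q)\bigr)\qquad(v\in Q). \]
The means, and the covariances involving $P$, follow from independence. If $v,w\in Q$, possibly equal, have $c$ common neighbours in $F$, then by convexity
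\[ 0\le\Cov(z_v,z_w)=q^2\bigl((1+\theta^2q(1-q))^c-1\bigr)\le q^2n^\beta c/d. \]
The numbers $c$ sum to at most $nd^2$. This gives (b), (c) and $\Var z_v\le q$.

A centred variable $Y$ with $|Y|\le1$ has $\E(1+Y)^8\le1+256\,\E Y^2$. So $\E z_v^8\le q^8n^{256\beta}=o(1/n)$ for $v\in Q$. As $|z|_\infty^2\le1+\sum_{v\in Q}z_v^8$, (a) follows.
\end{proof}

\section{Constructions: the upper bounds in Theorems~\ref{other} and~\ref{sparse}}\label{sec:upper}

Placing all edges on as few vertices as possible shows, as in~\cite{FMV}, that
\begin{equation}\label{trivial}
f(n,p)\le p^{1/2}n+2\qquad(p>0).
\end{equation}
To do better, we take a graph of density slightly below $p$ and hide the missing edges in a small set, as in~\cite{ELS,FMV}.

\begin{proposition}\label{constr}
Fix $\eta>0$ and let $0<p\le1-\eta$. Let $F$ be a regular graph of order $n'\ge n$ and degree $p'n'$, whose second largest eigenvalue is at most $\lambda$, where $\lambda\ge1$. Then $f(n,p)=O(m_0)$, where
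\[ m_0=\max\Bigl\{\bigl((\lambda+\log n)n^2\bigr)^{1/3},\ (pn^3\log n)^{1/4},\ \bigl(|p-p'|n^4\log n\bigr)^{1/5}\Bigr\}. \]
\end{proposition}

\begin{proof}
Let $m=\lceil Cm_0\rceil$ with $C=C(\eta)$ large; the implied constants below do not depend on $C$. By \eqref{trivial} we may assume $m\le p^{1/2}n/2$. Put
\[ a=\eta/20,\qquad b=am/n,\qquad\gamma=am^2/n^2,\qquad p_0=p-\gamma>0. \]
Throughout, $\delta$ is defined using $p$.

The eigenvalue condition gives $e_F(Y)\le p'\binom{|Y|}2+\lambda|Y|$ for every $Y$. By averaging, some set $V_0$ of $n-m$ vertices has $e_F(V_0)\ge p'\binom{n-m}2$. We modify $F[V_0]$ at random. If $p'>p_0$, keep each edge independently with probability $p_0/p'$. Otherwise add each non-edge independently with probability $(p_0-p')/(1-p')$. In both cases there is $\theta\in[0,1]$ such that, for $Y\subseteq V_0$ of size $y$,
\[ \E\delta(Y)=-\gamma\tbinom y2+\theta\Bigl(e_F(Y)-p'\tbinom y2\Bigr),\qquad \Var e(Y)=O\bigl(|p_0-p'|y^2+\lambda y\bigr). \]
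By Bernstein's inequality and a union bound, with high probability every $Y$ with $y\ge m$ satisfies
\[ \Bigl|\delta(Y)+\gamma\tbinom y2\Bigr|\le\theta\Bigl|e_F(Y)-p'\tbinom y2\Bigr|+\Delta_y
\quad\text{and}\quad |\delta(Y)-\E\delta(Y)|\le\Delta_y, \]
where $\Delta_y=O\bigl(y\sqrt{(|p-p'|+\gamma)y\log n}+y(\lambda+\log n)\bigr)$. We have $\gamma m\ge aC^3(\lambda+\log n)$ and $\gamma^2m\ge a^2C^5|p-p'|\log n$. So $\Delta_y+\lambda y\le\gamma y^2/8$ for large $C$, and therefore
\begin{equation}\label{inside}
\delta(Y)\le-\gamma|Y|^2/4\quad\text{for }|Y|\ge m,\qquad\delta(V_0)\ge-am^2.
\end{equation}

Add a set $T$ of $m$ new vertices, and join each pair between $T$ and $V_0$ independently with probability $\max\{p-b,0\}$. For $Y\subseteq V_0$ and $Z\subseteq T$ let $w(Y,Z)=e(Y,Z)-p|Y||Z|$. We claim that with high probability
\begin{equation}\label{across}
w(Y,Z)\le\gamma m|Y|/4\quad\text{for }|Y|\ge m,\qquad -2am^2\le w(V_0,T)\le0.
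\end{equation}
This is clear if $p\le b$. Otherwise Bernstein's inequality and a union bound give, for all $Y,Z$ with $|Y|\ge m$,
\[ \bigl|w(Y,Z)+b|Y||Z|\bigr|=O\Bigl(|Y|\bigl(\sqrt{p|Z|\log n}+\log n\bigr)\Bigr)\le\tfrac12b|Y||Z|+O\Bigl(\frac pb|Y|\log n\Bigr). \]
Since $(p/b)\log n\le\gamma m/(a^2C^4)$, the last term is at most $\gamma m|Y|/4$. As $\gamma\le b$, this proves \eqref{across}.

Now $\delta(V_0)+w(V_0,T)\in[-3am^2,0]$ and $3am^2\le(1-p)\binom m2$. So we can choose the edges inside $T$ to make the density exactly $p$. Suppose $X$ is full and $|X|\ge2m$. Summing the degree condition over $Y=X\setminus T$ gives $2\delta(Y)+w(Y,X\cap T)\ge0$, contradicting \eqref{inside} and \eqref{across}.
\end{proof}

Taking $F$ empty gives $f(n,p)=O((pn^4\log n)^{1/5})$ for $(n^{-1}\log n)^{2/3}\le p\le1-\eta$. Together with \eqref{trivial}, this proves the upper bound in Theorem~\ref{sparse} and the general upper bound in Theorem~\ref{other}.

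The bound $O(n^{7/9})$ follows from the next lemma, with $s$ as small as possible subject to $s^3\ge n$: then $\lambda=O(n^{1/3})$ and $|p-p'|=O(n^{-1/3})$. The graphs are modelled on those of Denniston type~\cite{DHJP}. We mix quadratic forms of both types in order to prescribe the density.

\begin{lemma}
Fix $p=j/3^d\in(0,1)$. For every large power $s$ of $3^d$ there is a regular graph of order $s^3$, degree $ps^3+O(s^2)$ and second largest eigenvalue at most $3^ds$.
\end{lemma}

\begin{proof}
Let $\mathbb K=\mathbb F_{3^d}\subseteq\mathbb F_s$. Choose a set $\Phi$ of $j$ additive characters of $\mathbb K$, closed under conjugation. Its indicator function has an expansion $\phi\mapsto\sum_{k\in\mathbb K}c_k\phi(k)$, where $c_k=c_{-k}\in[-1,1]$ and $c_0=p$.

Let $\chi$ be the quadratic character of $\mathbb F_s$ and $\psi$ a non-trivial additive character. Weil's bound~\cite[Theorem 5.41]{LN} implies that, for distinct $e_1,\dots,e_h\in\mathbb F_s$, each sign pattern of $(\chi(t-e_i))_{i\le h}$ occurs for $2^{-h}s+O(h\sqrt s)$ values of $t$. So we can choose $t$ with $t\neq k^2$ and $c_k\chi(t-k^2)=-|c_k|$ for all non-zero $k\in\mathbb K$.

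The form $Q_k(x,y)=kx^2-(tk-k^3)y^2$ is additive in $k$. Consider the Cayley graph on $\mathbb F_s^3$ whose connection set consists of all $(a,x,y)$ with $a\ne0$ for which the character $k\mapsto\psi(Q_k(x,y)/a)$ lies in $\Phi$. This set is symmetric. The eigenvalue indexed by $(b,u,v)$ is
\[ \sum_{k\in\mathbb K}c_k\sum_{a\ne0}\psi(ab)\sum_{x,y}\psi\bigl(Q_k(x,y)/a+ux+vy\bigr). \]
For $c\neq0$ we have $\sum_x\psi(cx^2+ux)=\chi(c)g\,\psi(-u^2/(4c))$, where the Gauss sum $g$ satisfies $g^2=\chi(-1)s$. So for $k\ne0$ the innermost sum is $\chi(t-k^2)s\,\psi(ab')$, with $b'$ independent of $a$. The term of $k$ is therefore $|c_k|s$ or $-|c_k|s(s-1)$. The term of $k=0$ is $ps^2(s-1)$ if $(b,u,v)=0$, and is at most zero otherwise.
\end{proof}

\noindent{\bf Remark.} A construction of de Caen~\cite{dC} yields, for infinitely many $n$, regular graphs $F$ with second eigenvalue $O(n^{1/4})$ that differ from every Tur\'an graph in $\Omega(n^2)$ pairs; see~\cite[Section 8]{RST}. Run the proof of Proposition~\ref{constr} with $n'=n$ and $p$ the density of $F$. It changes $o(n^2)$ pairs and produces a graph with $f(G)=O(n^{3/4}(\log n)^{1/4})$. So the exponent in Theorem~\ref{stab} is sharp.

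\section{Sparse and very dense graphs: proofs of Theorems~\ref{sparse} and~\ref{dense}}

\begin{proof}[Proof of the lower bound in Theorem~\ref{sparse}]
Suppose $f(G)\le m:=c\min\{p^{1/2}n,(pn^4\log n)^{1/5}\}$, with $c=c(\eps)$ small. Then $m\le n^{3/4}$. Apply Lemma~\ref{pack} with $\alpha=\frac12$. We have $D=o(pn^2)$, and part (a) gives $e(U)\ge0.49p|U|^2$.

Let $S$ be the set of vertices of $U$ with degree greater than $d=20pn$, so $|S|\le|U|/10$. Let $e_S$ count the edges of $G[U]$ meeting $S$. Part (b) with $x=\one_S+\frac1{10}\one_{U\setminus S}$ gives $e_S/10-p|U|^2/50\le32D$. Hence $e(U\setminus S)\ge p|U|^2/4$. So $G[U]$ has a bipartite subgraph $F$ with maximum degree at most $d$ and at least $pn^2/32$ edges.

Take $z$ from Lemma~\ref{tilt} with $\beta=\min\{\eps,\frac1{500}\}$ and $\theta=\min\{1,(\beta\log n/(20pm))^{1/2}\}$, and let $y=z-\E z$. Since $\delta(y)\ge\sum_{uv\in E(G)}y_uy_v-p\,y(P)^2-p\,y(Q)^2$,
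\[ \E\delta(y)\ge\theta pm^2/64-pm-20p^2m^2n^\beta\ge\theta pm^2/100. \]
The last step uses $\theta\ge\min\{1,(pm)^{-1/2}\}$ and $p^3m\le n^{-3\eps}$. Corollary~\ref{cov} now gives $m^2\ge\theta pn^2/20000$. For either value of $\theta$ this is false when $c$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dense}]
Write $\bar p=1-p$. Suppose $f(G)\le m:=c(n^2/\bar p)^{1/3}\le cn$, and apply Lemma~\ref{pack} with $\alpha=\frac1{10}$, so that $D=c^3m$.

As $G$ has $\bar p\binom n2$ non-edges, Tur\'an's theorem shows that any $4n/5$ vertices contain a clique $Q$ with $|Q|\ge\max\{2,1/(4\bar p)\}$. Such a clique has $\delta(Q)\ge|Q|/16$. We can therefore choose disjoint cliques $Q_i\subseteq U$ greedily, with $\sum_i\delta(Q_i)\ge n/160$. Select each independently with probability $q$, and let $z$ be the indicator of their union. Then
\[ \E\delta(z-\E z)=q(1-q)\sum_i\delta(Q_i)\ge m/320, \]
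which contradicts Corollary~\ref{cov} for small $c$.

For the upper bound we use the construction of~\cite{FMV} with a growing number of parts. Let $\bar p\le n^{-2/5}$ and now put $m=(n^2/\bar p)^{1/3}$. We may assume $m\le n/4$, so $\bar p^2\le1/m\le\bar p/16$. Let $r=\lfloor(\bar p+1/m)^{-1}\rfloor$ and $\gamma=1/r-\bar p$. Then $1/m\le\gamma=O(1/m)$, and $T_r(n)$ falls short of $p\binom n2$ edges by a number between $0$ and $\gamma n^2/2$.

Let $k=\lceil n\sqrt{\gamma/r}\rceil+1$. Then $rk=O(m)$, so we may assume $rk\le n$. Mark $k$ vertices in each part, and add the missing edges inside the marked sets. A full set of size $s>rk$ contains an unmarked vertex in the part it meets most, and that vertex has at most $(p-\gamma)s$ neighbours in the set. Hence $s\le1/\gamma\le m$.
\end{proof}

\section{Semidefinite approximation: proofs of Theorems~\ref{other} and~\ref{stab}}

Bounds on discrepancy are converted into spectral bounds on a large induced subgraph in~\cite{JTY,XZ}. The next lemma is in that spirit. Its additional feature is that it controls the individual large entries of the approximating matrix.

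\begin{lemma}\label{psd}
Let $f(G)\le m$, where $n^{2/3}\le m\le n^{4/5}$, and put $\lambda=m^3n^{-2}(\log n)^3$. There are a set $S$ of $(1-o(1))n$ vertices and a matrix $K\succeq0$ indexed by $S$, with diagonal entries at most $36\lambda$, such that the restriction $N$ of $-W$ to $S$ satisfies
\[ \|K-N\|_j^j=O\Bigl(\frac{\lambda^j}n+\frac{\lambda^{1+j/2}}m\Bigr)\qquad(j=3,4). \]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{pack} with $\alpha=1/\log n$. Note that $D\le m\lambda/(\log n)^3$.

\emph{Choosing $S$.} Call a pair $(T,x)$, with $T\subseteq U$ and $x\in[-q,q]^U$, \emph{bad} if
\[ 2\delta(\one_T+x)>\lambda\bigl(|T|+|x|_2^2/q\bigr). \]
If $T=\emptyset$, we rescale so that $|x|_\infty=q$. The pair places a \emph{load} $\one_T(v)+x_v^2/q$ on each vertex $v$. For as long as possible, choose bad pairs $(T_i,x_i)$ supported on the vertices whose accumulated load is less than $1$. The sets $T_i$ are disjoint, and every vertex ends with load at most $3$. Each pair contributes load at least $q$, so there are at most $3n/q$ pairs. Let $\ell$ be the total load, and let $S$ consist of the vertices of $U$ with final load less than $1$. Then $|U\setminus S|\le\ell$.

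Let the $\xi_i$ be independent Bernoulli variables of mean $q$, let $L=20\log n$, and put
\[ z=(L+1)q\one_U+\sum_i(\xi_i-q)(\one_{T_i}+x_i). \]
Each coordinate of $\sum_i(\xi_i-q)x_i$ has variance at most $3q^2$ and summands bounded by $q$. By Bernstein's inequality, all these coordinates lie in $[-Lq,Lq]$ with probability at least $1-2n^{-19}$, and then $z\in[0,2]^U$. Since always $|\delta(z)|=O(n^4)$, Lemma~\ref{pack} gives
\[ 32D(\log n)^2+1\ge\E\delta(z)\ge\tfrac12q(1-q)\lambda\ell-\tfrac12(L+1)^2D. \]
Thus $\ell=O(n/\log n)$ and $|S|=(1-o(1))n$.

\emph{Defining $K$.} Let $\kappa=\lambda/q$. No bad pair is supported on $S$, so
\begin{equation}\label{nobad}
(\one_T+x)^TN(\one_T+x)\ge-\lambda|T|-\kappa|x|_2^2\qquad\bigl(T\subseteq S,\ x\in[-q,q]^S\bigr).
\end{equation}
The case $T=\emptyset$ shows that $H:=N+2\kappa I\succeq\kappa I$. Let $K=NH^{-1}N\succeq0$. We claim that
\begin{equation}\label{cluster}
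\one_T^TK\one_T\le36\lambda t\qquad\text{whenever }1\le t=|T|\le\lambda.
\end{equation}
The left side is the maximum of $(\one_T^TNx)^2/x^THx$ over $x\neq0$. So it suffices to show that $|\one_T^TNx|\le6\lambda t$ when $x^THx=\lambda t$.

Such an $x$ has $|x|_2^2\le qt$. Write $x=x'+x''$, where $x''$ consists of the coordinates exceeding $q$ in absolute value. Then $|x''|_1\le t$. The entries of $N$ lie in $[-1,1]$, so
\[ |\one_T^TNx''|\le t^2\le\lambda t,\qquad (x'')^THx''\le t^2+2\kappa qt\le3\lambda t. \]
Hence $(x')^THx'\le8\lambda t$. Applying \eqref{nobad} to $\pm x'$ gives
\[ 2|\one_T^TNx'|\le t^2+\lambda t+(x')^THx'\le10\lambda t. \]
This proves \eqref{cluster}. The case $t=1$ bounds the diagonal of $K$.

\emph{The error.} Let $R=N-K=2\kappa NH^{-1}$. As $N$ and $H$ commute, $R^2\preceq4\kappa K$. So for every $v$,
\[ \sum_wR_{vw}^2\le144\kappa\lambda=144\lambda^2n/m. \]
By \eqref{cluster} and the Cauchy--Schwarz inequality for $K$, we have $|\sum_{w\in T}K_{vw}|\le36\lambda\sqrt t$ whenever $|T|=t\le\lambda$. So the $t$-th largest entry in any row of $K$, or of $-K$, is at most $36\lambda/\sqrt t$.

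In row $v$, set aside the $\lfloor\lambda\rfloor$ largest positive entries of $K$ and the $\lfloor\lambda\rfloor$ most negative ones, or all of them if there are fewer. Since $\sum_tt^{-j/2}$ converges, these positions contribute $O(\lambda^j)$ to $\sum_w|R_{vw}|^j$. At all other positions $|R_{vw}|=O(\sqrt\lambda)$, so they contribute $O(\lambda^{j/2-1}\cdot\lambda^2n/m)$. Averaging over $v$ completes the proof.
\end{proof}

We next follow the strategy of Jin, Milojevi\'c, Tomon and Zhang~\cite{JMTZ}. The recursion for sums of large eigenvalues, and the passage from low rank to a union of cliques, are their ideas. We need a version that tolerates an entrywise error, so we give the details.

\begin{proof}[Proof of Theorem~\ref{stab}]
We may assume $\eps<\frac1{12}$. Consider a sequence of counterexamples with $n\to\infty$. Their densities $p$ are bounded away from $0$ and $1$. Apply Lemma~\ref{psd} with $m=n^{3/4-\eps}$, so that $\lambda=n^{1/4-3\eps}(\log n)^3$.

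Let $k=|S|$, let $B$ be the restriction of the $0/1$ matrix $J-A$ to $S$, and let $M=K+(1-p)J\succeq0$. Then $M-B=K-N-pI$, so $\|M-B\|_4=o(n^{-\eps})$. As $M\circ M-M=(M-B)\circ(M+B-J)$, it follows that
\begin{equation}\label{idem}
\|M\circ M-M\|_2\le n^{-\eps}.
\end{equation}

\emph{Step 1: $M$ is close to a matrix of bounded rank.} Write $M=\sum_i\mu_i\phi_i\phi_i^T$, with the $\phi_i$ orthogonal and $|\phi_i|_2^2=k$. Then $\sum_i\mu_i\le37\lambda\le n^{1/4}$. Let $M_\mu$ be the sum of the terms with $\mu_i\ge\mu$, and let $s(\mu)=\sum_{\mu_i\ge\mu}\mu_i$.

Let $\Pi$ be the orthogonal projection onto the range of $M_\mu\circ M_\mu$. Its rank $\rho$ is at most $(s(\mu)/\mu)^2$. Using $M\circ M\succeq M_\mu\circ M_\mu$, the Cauchy--Schwarz inequality and \eqref{idem}, we obtain for every $\nu>0$
\[ s(\mu)^2\le\tfrac1k\tr(M_\mu\circ M_\mu)\le\tfrac1k\tr\bigl(\Pi(M\circ M)\bigr)\le s(\nu)+\nu\rho+n^{-\eps}\sqrt\rho. \]
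Take $\nu=\mu^2/2$ and put $h(\mu)=\mu s(\mu)$. Then $h(\mu)^2\le4h(\mu^2/2)+2n^{-\eps}h(\mu)$, so
\[ h(\mu)\le\max\Bigl\{4n^{-\eps},\ \sqrt{8h(\mu^2/2)}\Bigr\}. \]
For $2/n\le\mu\le2/\sqrt n$ we have $h(\mu)\le\mu n^{1/4}\le8(\mu/2)^\eps$. By induction, the recursion extends the bound $h(\mu)\le8(\mu/2)^\eps$ to all $\mu\in[2/n,1]$. Therefore
\[ \|M-M_\mu\|_2^2=\sum_{\mu_i<\mu}\mu_i^2\le\int_0^\mu s(t)\,dt\le2n^{-3/4}+8\mu^\eps/\eps. \]

\emph{Step 2: only $o(n^3)$ triples have $B_{uv}=B_{uw}=1$ and $B_{vw}=0$.} Fix $\beta>0$, and choose a constant $\mu$ with $\|M-M_\mu\|_2\le\beta$. As $\|M\|_2\le2$, the matrix $M_\mu$ has at most $4/\mu^2$ terms. For each of them, $\phi_i=M\phi_i/(k\mu_i)$ is within Euclidean distance $o(\sqrt k)$ of $B\phi_i/(k\mu_i)$, whose coordinates lie in $[-1/\mu,1/\mu]$.

Partition $S$ into a bounded number of cells on which these bounded vectors are nearly constant. If the partition is fine enough, $B$ is within $2\beta$ in $\|\cdot\|_2$ of a matrix constant on products of cells. So $\|B-\bar B\|_2\le2\beta$, where $\bar B$ averages $B$ over these products.

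Discard small cells containing at most $\beta k$ vertices in total, so that the others have size $\Omega(n)$. Let $u,v,w$ lie in remaining cells $C_u,C_v,C_w$, and put
\[ x=\one_{C_u}/|C_u|-\one_{C_v}/|C_v|-\one_{C_w}/|C_w|. \]
Then $x^TBx\ge x^TMx-o(1)\ge-o(1)$. The entries of $\bar B$ are at most $1$, so $\bar B_{uv}+\bar B_{uw}-\bar B_{vw}\le\frac32+o(1)$. If $B_{uv}=B_{uw}=1$ and $B_{vw}=0$, then $B$ and $\bar B$ differ by more than $\frac17$ in one of these three positions. Hence there are $O(\beta n^3)$ such triples in all, and $\beta$ was arbitrary.

\emph{Step 3: the parts.} Since $\delta(V)=0$, we have $\one^TK\one=o(n^2)$. As $K\succeq0$ has operator norm $O(n)$, this gives $|K\one|_2^2=o(n^3)$. Write $B(u)=\{v:B_{uv}=1\}$. It follows, using Step 2, that all but $o(n)$ vertices $u$ are \emph{good}, meaning that $|B(u)|=(1-p)n+o(n)$ and $B(u)$ spans $o(n^2)$ edges of $G$.

For good $u$, summing $|B(v)|$ over $v\in B(u)$ shows that only $o(n^2)$ non-edges leave $B(u)$. So if $u$ and $v$ are good, there are $o(n^2)$ edges and $o(n^2)$ non-edges between $B(v)\cap B(u)$ and $B(v)\setminus B(u)$. One of these two sets must have size $o(n)$. In other words, $B(u)$ and $B(v)$ are almost disjoint or almost equal.

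Take a maximal family of good vertices $u_1,\dots,u_r$ with the $B(u_i)$ almost disjoint. Then $r$ is bounded, and every good $v$ has $B(v)$ almost equal to some $B(u_i)$. So only $o(n^2)$ non-edges meet vertices outside $\bigcup_iB(u_i)$, and hence there are $o(n)$ such vertices. Thus $G$ differs from $T_r(n)$ in $o(n^2)$ pairs, a contradiction.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{other}]
The density of $T_r(n)$ is $1-\frac1r+O(\frac1n)$, so a graph of density $p$ differs from every Tur\'an graph in $\Omega(n^2)$ pairs. Theorem~\ref{stab} gives $f(n,p)\ge n^{3/4-o(1)}$.

For $p<\frac12$ we use the positivity of cubes, which also underlies the second eigenvalue bounds of~\cite{Balla,RST}. Suppose $f(G)\le m=n^{10/13}(\log n)^{-2}$. Then $\lambda=n^{4/13}(\log n)^{-3}$ in Lemma~\ref{psd}, so $\|K-N\|_3=o(1)$. The mean of the cubes of the entries of $N$, and therefore of $K$, is
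\[ (1-p)p^3-p(1-p)^3+o(1)=p(1-p)(2p-1)+o(1)<0. \]
This contradicts \eqref{cubes}.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Throughout this section $r\ge2$ is fixed and $p=1-\frac1r$. The upper bound is due to Erd\H{o}s, \L uczak and Spencer~\cite{ELS} for $r=2$, and it is noted in~\cite{FMV} that their construction extends. We include a proof.

\begin{proof}[Proof of $f(n,p)=O(n^{2/3}(\log n)^{1/3})$]
Let $m=\lceil4n^{2/3}(\log n)^{1/3}\rceil$ and $\rho=20(\log n)/m$. Take $T_r(n)$ with parts $V_1,\dots,V_r$, and delete each edge independently with probability $\rho$. By the Chernoff bound, with high probability any two $m$-sets in $V_1$ and $V_2$ span at least $10m\log n$ deleted edges, since $n^{2m}e^{-\rho m^2/8}=o(1)$. Also, with high probability the graph falls short of $p\binom n2$ edges by a number between $0$ and $\rho n^2\le\binom m2$. Add that many edges inside an $m$-set $T\subseteq V_1$.

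Suppose $X$ is full with $s=|X|\ge r(m+r)$, and let $a_i=|X\cap V_i|$. A vertex of $(X\cap V_i)\setminus T$ lies in at most $s/r-a_i+1$ deleted edges within $X$. Hence $a_i\le s/r+1$ for every $i$; if there is no such vertex, this follows from $a_i\le m$. So every $a_i\ge s/r-r+1\ge m$, and each vertex of $X\cap V_2$ lies in at most $r$ deleted edges within $X$. Two $m$-subsets of $X\cap V_1$ and $X\cap V_2$ now span at most $rm$ deleted edges, a contradiction.
\end{proof}

The lower bound needs two more lemmas. Given disjoint sets $V_1,\dots,V_r$, call a pair in their union \emph{wrong} if it is an edge inside a part or a non-edge between two parts.

\begin{lemma}\label{fine}
If $G$ has density $1-\frac1r$ and $f(G)\le n^{2/3}\log n$, then there are disjoint sets $V_1,\dots,V_r$ of size $n/r+o(n)$ such that each vertex lies in at most $n^{2/5}$ wrong pairs.
\end{lemma}

\begin{proof}
Lemma~\ref{psd} with $m=n^{2/3}\log n$ gives $S$ and $K$ with $\|K-N\|_3\le n^{-2/9+o(1)}$. By Theorem~\ref{stab}, $G$ differs from $T_r(n)$ in $o(n^2)$ pairs. After deleting $o(n)$ vertices, we obtain parts $V_i\subseteq S$ such that every vertex lies in $o(n)$ wrong pairs.

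Fix $i\ne j$ and restrict all matrices to $V_i\cup V_j$. Let $Z$ be the $0/1$ matrix of wrong pairs. Let $\sigma$ be diagonal, with entries $1$ on $V_i$ and $-1$ on $V_j$. Then $\sigma N\sigma=C-Z-pI$, where $C$ is constant on each of the four blocks. Let $P_0$ average a vector over each part, and let $P=I-P_0$. As $PCP=0$, the matrix $L=P\sigma K\sigma P\succeq0$ satisfies
\[ L+Z=(P_0Z+ZP_0-P_0ZP_0)+P\bigl(\sigma(K-N)\sigma-pI\bigr)P. \]
Each of $P_0Z$, $ZP_0$ and $P_0ZP_0$ has non-negative entries of size $o(1)$, with mean $\|Z\|_3^3$. Also $\|PYP\|_3\le4\|Y\|_3$ for every matrix $Y$. Hence
\[ \|L+Z\|_3\le o(\|Z\|_3)+n^{-2/9+o(1)}. \]
Let $L^+$ and $L^-$ be the entrywise positive and negative parts of $L$. By \eqref{cubes},
\[ \|Z\|_3-\|L+Z\|_3\le\|L^-\|_3\le\|L^+\|_3\le\|L+Z\|_3. \]
So $\|Z\|_3\le n^{-2/9+o(1)}$, and there are at most $n^{4/3+o(1)}$ wrong pairs in all. Delete the $o(n)$ vertices lying in more than $n^{2/5}$ of them.
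\end{proof}

For $r=2$ the next lemma is the known bound for bi-holes; see Axenovich, Sereni, Snyder and Weber~\cite{ASSW}. For $r\ge3$, the non-neighbours of a random subset of one part may span too many edges. We use auxiliary colours to cancel this correlation.

\begin{lemma}\label{hole}
There is $c_r>0$ such that the following holds for large $d$. Every $r$-partite graph with parts of size $k\ge d^{5/2}$ and maximum degree at most $d$ has an independent set with at least $c_rk(\log d)/d$ vertices in each part.
\end{lemma}

\begin{proof}
Let $V_1,\dots,V_r$ be the parts, and let $\Gamma(v)$ denote the neighbourhood of $v$. Put $\rho=c(\log d)/d$ and $\ell_j=(8r)^j\rho d$, with $c=c(r)$ so small that $e^{r^2\ell_r}\le d^{1/(4r)}$.

We choose sets $X_j\subseteq V_j$ with $|X_j|\ge2^{-j}\rho k$ in turn. Before step $j$ we have non-negative weights $w$ on $V_j\cup\dots\cup V_r$, vanishing on all neighbours of $X_1\cup\dots\cup X_{j-1}$, such that
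\begin{equation}\label{inv}
w(V_i)=2^{1-j}\rho k\ \ (i\ge j),\qquad w_v\le\rho d^{j/(2r)},\qquad w(\Gamma(v))\le\ell_j\ \text{ if }w_v>0.
\end{equation}
Initially $w\equiv\rho$.

At step $j$, colour the vertices $u\in V_j$ independently: $u$ receives each of the colours $1,\dots,r$ with probability $w_u$, and stays uncoloured with probability $1-rw_u$. Let $X_j$ be the set of vertices of colour $j$. With probability $1-o(1)$ it has the required size. If $j=r$ we are done, so assume $j<r$.

Let $\phi_i(u)$ be $r$ if $u$ has colour $i$, be $1$ if $u$ is uncoloured, and be $0$ otherwise. For $v\in V_i$ with $i>j$, put
\[ w'_v=w_v\prod_{u\in\Gamma(v)\cap V_j}\phi_i(u). \]
This vanishes on the neighbours of $X_j$. We have $\E\phi_i(u)=1$ and $\E\phi_i(u)^2\le1+r^2w_u$, while $\E\phi_i(u)\phi_{i'}(u)=1-rw_u\le1$ for $i\ne i'$. Therefore
\[ \E w'_v=w_v,\qquad\E(w'_v)^2\le d^{1/(4r)}w_v^2,\qquad\E w'_vw'_{v'}\le w_vw_{v'}\ \text{ for adjacent }v,v'. \]
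In particular $\Sigma:=\sum_v\E(w'_v)^2\le r\rho^2k\,d^{(2j+1)/(4r)}$. We draw three conclusions.
\begin{itemize}
\item Vertices with no common neighbour have independent weights. So $\Var w'(V_i)\le(d^2+1)\Sigma=o(\rho^2k^2)$, and $w'(V_i)=(1+o(1))w(V_i)$ with probability $1-o(1)$.
\item The vertices with $w'_v>\rho d^{(j+1)/(2r)}$ have expected total weight at most $\Sigma/(\rho d^{(j+1)/(2r)})=o(\rho k)$.
\item The vertices with $w'(\Gamma(v))>\ell_{j+1}$ have expected total weight at most $\sum_vw_v\ell_j/\ell_{j+1}\le2^{1-j}\rho k/8$. With probability at least $\frac12$ their weight is at most twice this.
\end{itemize}
Set the weights of both kinds of exceptional vertex to zero. With positive probability $X_j$ is large enough and every later part keeps at least half its previous weight. Scaling down within each part gives \eqref{inv} for $j+1$.
\end{proof}

\begin{proof}[Proof of $f(n,p)=\Omega(n^{2/3}(\log n)^{1/3})$]
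Let $\beta=\min\{\frac1{500},c_r/(10r^2)\}$, and let $c>0$ be small in terms of $r$ and $\beta$. Suppose $f(G)\le m:=cn^{2/3}(\log n)^{1/3}$. Apply Lemma~\ref{pack} with $\alpha=1/(4r)$, so that $D\le c^3m\log n$. Intersecting the parts from Lemma~\ref{fine} with $U$, we obtain $V_1,\dots,V_r\subseteq U$ of size at least $0.7n/r$ each.

Let $d=\lfloor\beta(\log n)/q\rfloor=n^{1/3+o(1)}$. For $i<j$, let $F_{ij}$ be a maximal graph of maximum degree at most $d$ consisting of non-edges of $G$ between $V_i$ and $V_j$.

\medskip
\emph{Case 1: every $F_{ij}$ has at most $dn/(10r^2)$ edges.} Delete each vertex that has degree $d$ in some $F_{ij}$. Every part loses at most $n/(10r)$ vertices, so it keeps at least $k=\lceil n/(2r)\rceil$. By maximality, each remaining non-edge between two parts lies in some $F_{ij}$. These non-edges therefore form a graph of maximum degree at most $rd$. By Lemma~\ref{hole}, $G$ contains a complete $r$-partite graph with equal parts of size at least
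\[ c_r\,\frac n{2r}\cdot\frac{\log(rd)}{rd}\ge\frac{c_rm}{8r^2\beta}>m. \]
This subgraph is full, a contradiction.

\medskip
\emph{Case 2: some $F_{ij}$, say $F=F_{12}$, has more than $dn/(10r^2)$ edges.} Take $z$ from Lemma~\ref{tilt} with $P=V_1$, $Q=V_2$ and $\theta=-1$. Put $y=z-\E z$ and $\zeta=y(V_2)$. Then
\[ \E|y|_2^2\le m,\qquad\E y(V_1)^2\le m,\qquad\E\zeta^2\le mn^{1/100}. \]
We first correct the imbalance $\zeta$. Let $g$ be the non-negative vector, constant on each part and zero elsewhere, with $g(V_2)=|\zeta|-\zeta$ and $g(V_i)=|\zeta|$ for $i\ne2$. Then $|g|_\infty=O(|\zeta|/n)$, so $\E|g|_\infty^2=o(q^2)$ and Corollary~\ref{cov} applies to $(z+g)/2$. With $h=g-\E g$ and $x=y+h$, it gives
\begin{equation}\label{small}
\E\delta(x)\le3200r^2c^3m\log n.
\end{equation}

Let $Z$ be the matrix with entry $1$ at each edge inside a part, $-1$ at each non-edge between parts, and $0$ elsewhere. Since $p=1-\frac1r$,
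\[ 2\delta(x)=x^TZx+\frac1r\Bigl(\sum_ix(V_i)\Bigr)^2-\sum_ix(V_i)^2+p|x|_2^2. \]
The sums $x(V_2),\dots,x(V_r)$ all equal $|\zeta|-\E|\zeta|$, and $x(V_1)$ differs from this by $y(V_1)$. Hence $2\delta(x)\ge x^TZx-y(V_1)^2$.

By Lemma~\ref{tilt}(b), we have $\E y^TZy\ge2q^2(1-q)e(F)$. By Lemma~\ref{fine}, $Z$ has operator norm at most $n^{2/5}$. As $\E|h|_2^2=O(mn^{-99/100})$, the Cauchy--Schwarz inequality gives
\[ \E\bigl|x^TZx-y^TZy\bigr|\le n^{2/5}\,\E\bigl[|h|_2(2|y|_2+|h|_2)\bigr]=o(m). \]
Altogether,
\[ \E\delta(x)\ge q^2(1-q)e(F)-m\ge\frac{\beta}{20r^2}\,m\log n. \]
For small $c$ this contradicts \eqref{small}, and Theorem~\ref{main} follows.
\end{proof}

\section{Concluding remarks}

$\bullet$ {\bf Other fixed densities.} The question of~\cite{FMV} remains open for fixed $p\notin\{\frac12,\frac23,\dots\}$. The exponent $\frac{10}{13}$ comes from the term $\lambda^{5/2}/m$ in Lemma~\ref{psd}. The other term alone would give the exponent $\frac79$ of Problem~\ref{prob}. We also do not know whether $f(n,p)\le n^{7/9+o(1)}$ for every fixed $p\in(0,1)$. By Proposition~\ref{constr}, it would suffice to find regular graphs with second eigenvalue $n^{1/3+o(1)}$ and density $p+O(n^{-1/9})$.

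\medskip\noindent
$\bullet$ {\bf The constant.} We made no attempt to optimise the constants in Theorem~\ref{main}.

\begin{problem}
Does $f(n,\frac12)/(n^2\log n)^{1/3}$ converge, and if so, to what limit?
\end{problem}

\end{document}
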